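\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\tp}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Linear determinantal representations of surfaces with small multiplicity}
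\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every form $F$ of degree $d$ in four variables, the power $F^{12d}$ is the determinant of a matrix of linear forms. Thus every surface of degree $d$ in $\PP^3$, taken with multiplicity $12d$, has a linear determinantal representation. For a general surface, the classical construction by generalized Clifford algebras requires a multiplicity exponential in $d^2$, whereas a count of parameters shows that multiplicity at least $\sqrt{d/18}$ is necessary. Our representation exists over every field and is affine-linear in the coefficients of $F$. It is obtained from a product of two Sylvester matrices on $\PP^1\times\PP^1\times\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a surface $X=(F=0)\subset\PP^3_\CC$ of degree $d$. By a \emph{linear determinantal representation of multiplicity $r$} we mean an identity
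\begin{equation}\label{eq: representation}
    F^r=\det A,
\end{equation}
where $A$ is an $rd\times rd$ matrix of linear forms. Plane curves always have such representations with $r=1$, but a general surface has one only if $d\leq 3$ \cite{Dickson}. In higher degree, multiplicity one reflects special geometry. For instance, Cho \cite{Cho} has recently shown that every sextic with $65$ nodes is the determinant of a symmetric $6\times 6$ matrix of linear forms. For arbitrary surfaces one has to allow $r>1$, and the problem is how large $r$ must be. Let $r(d)$ be the least integer such that every surface of degree $d$ has a representation of multiplicity at most $r(d)$.

Beauville and Schreyer \cite{Beauville} proved that a general surface of degree $d$ is a linear Pfaffian if and only if $d\leq 15$. In that range, multiplicity two therefore suffices for a general surface. The finiteness of $r(d)$ for all $d$ follows from the work of Backelin, Herzog and Ulrich on linear matrix factorizations \cite{BH,HUB}. If $F$ is a sum of $s$ products of linear forms, their construction gives a matrix of size $d^{s-1}$; see \cite{BES} for a discussion from the viewpoint of complexity. A product of $d$ linear forms depends on $3d+1$ parameters, so a general $F$ needs $s>d^2/18$, and the resulting multiplicity exceeds $d^{\,d^2/18-2}$. We are not aware of a published upper bound for $r(d)$ that is better than exponential.

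The purpose of this article is to give a bound that is linear in $d$. A single formula works for all surfaces of a given degree, with no assumption on their singularities or on the ground field.

\begin{theorem}\label{thm: main}
    Let $k$ be a field and let $d\geq 2$. Let $\mathsf M$ be the space of $12d^2\times 12d^2$ matrices of linear forms in $w_0,\dots,w_3$. There exist a matrix $A_0\in\mathsf M$ and a linear map $A_1\colon k[w_0,\dots,w_3]_d\to\mathsf M$ such that
    \[
        \det\bigl(A_0+A_1(F)\bigr)=F^{12d}
    \]
    for every form $F$ of degree $d$. In particular, every surface $X\subset\PP^3_k$ of degree $d$ is the support of a sheaf $\cF$ with a resolution
    \begin{equation}\label{eq: resolution}
        0\to\cO_{\PP^3}(-1)^{\oplus 12d^2}\to\cO_{\PP^3}^{\oplus 12d^2}\to\cF\to 0 .
    \end{equation}
\end{theorem}

Together with a count of parameters, this places the growth of $r(d)$ between $d^{1/2}$ and $d$.

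\begin{corollary}\label{cor: bounds}
    For every $d\geq 2$ we have
    \[
        \sqrt{d/18}\;\leq\; r(d)\;\leq\; 12d .
    \]
    Moreover, $F^{24d}$ is the determinant of a symmetric matrix of linear forms for every quaternary form $F$ of degree $d$.
\end{corollary}

Representations that are affine-linear in the coefficients were studied in \cite{BDDHP} under the name of \emph{uniform} determinantal representations. It is shown there that for inhomogeneous polynomials of degree $d$ in three variables, the optimal size is of order $d^{3/2}$. After homogenization, the determinant of such a matrix is $F$ times a high power of the equation of the plane at infinity. The point of \eqref{eq: representation} is that no extraneous component is allowed.

\begin{remark}
    Two questions are left open. First, we do not determine the exact order of growth of $r(d)$. Second, by \eqref{eq: resolution} the sheaf $\cF$ is an Ulrich sheaf in the sense of \cite{ES03}, but it lives on a thickening of $X$. Our proof shows that it is annihilated by $F^{2d}$, and does not make it an $\cO_X$-module. Hence Theorem~\ref{thm: main} gives no bound on the rank of Ulrich bundles on $X$ itself.
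\end{remark}

The proof uses the multiplication map $\pi\colon\PP^1\times\PP^1\times\PP^1\to\PP^3$. The idea of producing bundles with prescribed cohomology as direct images of line bundles on a product of projective spaces is taken from Eisenbud and Schreyer \cite{ES09}. In Section~\ref{sec: Sylvester} we write $(\pi^*F)^{2d}$ as the determinant of a $3d\times 3d$ matrix in which \emph{every entry involves at most two of the three factors}. This is the key step. It allows us to attach to the rows and columns only line bundles of types $(d,1,0)$ and $(-d,1,0)$, up to permutation. In Section~\ref{sec: direct images} we show that the direct image of any such matrix is equivalent to a matrix of linear forms. Section~\ref{sec: proof} combines the two steps.

\bigskip
\section{A product of two Sylvester matrices}\label{sec: Sylvester}

We work over an arbitrary field $k$ and fix $d\geq 2$. Let $Y=\PP^1\times\PP^1\times\PP^1$, with homogeneous coordinates $x=(x_0,x_1)$, $y=(y_0,y_1)$ and $z=(z_0,z_1)$. The sections of $\cO_Y(a,b,c)$ are the forms of tridegree $(a,b,c)$.

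\smallskip
\subsection{The resultant with a power of a linear form}
Let $s=(s_0,s_1)$ be an auxiliary pair of variables. We give the space $R_m$ of binary forms of degree $m$ in $s$ the basis $s_0^m,\,s_0^{m-1}s_1,\dots,s_1^m$.

\begin{definition}
    Let $g$ be a binary form of degree $a$ in $s$, whose coefficients may depend on other variables. For $b\geq 1$, we denote by $S_b(g)$ the $(a+b)\times b$ matrix of the multiplication map $g\colon R_{b-1}\to R_{a+b-1}$.
\end{definition}

Every entry of $S_b(g)$ is either zero or a coefficient of $g$. Put
\[
    \ell_y=y_0s_1-y_1s_0,\qquad \ell_z=z_0s_1-z_1s_0 .
\]
The next lemma is Sylvester's formula for the resultant of $\ell_y^u$ and $g$. We include the proof for convenience.

\begin{lemma}\label{lem: Sylvester}
    Let $g$ be a binary form of degree $d$ and let $u\geq 1$. Then
    \[
        \det\bigl(\,S_d(\ell_y^u)\ \big|\ S_u(g)\,\bigr)=\pm\, g(y_0,y_1)^u,
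    \]
    where the sign depends only on $d$ and $u$.
\end{lemma}
\begin{proof}
    The matrix is square of size $d+u$, and both sides are homogeneous of degree $du$ in $y$. So we may set $y_0=1$ and work over a field $K$ containing $y_1$ and the coefficients of $g$. Set $s_0=1$ and $s_1=t$. The columns of the matrix are then the polynomials
    \[
        t^i(t-y_1)^u\quad(0\leq i<d)\qquad\text{and}\qquad t^jg(1,t)\quad(0\leq j<u).
    \]
    The first $d$ of them are monic of degrees $u,\dots,u+d-1$. By column operations we replace the last $u$ by their remainders modulo $(t-y_1)^u$. Up to the sign of interchanging the two blocks, the determinant is therefore that of multiplication by $g(1,t)$ on $K[t]/(t-y_1)^u$. In the basis $1,(t-y_1),\dots,(t-y_1)^{u-1}$, this operator is triangular with all diagonal entries equal to $g(1,y_1)$.
\end{proof}

\smallskip
\subsection{Separating the three factors}
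Let $f(x,y,z)$ be a form of tridegree $(d,d,d)$. Substituting $s$ for $y$, or for $z$, gives binary forms $f(x,s,z)$ and $f(x,y,s)$ of degree $d$ in $s$. We define four matrices as follows.
\[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{l|c|c}
        \text{matrix} & \text{size} & \text{tridegree of the entries}\\ \hline
        B=S_d(\ell_y^{\,d+1}) & (2d+1)\times d & (0,\,d+1,\,0)\\
        P=S_{d+1}\bigl(f(x,s,z)\bigr) & (2d+1)\times(d+1) & (d,\,0,\,d)\\
        C=S_d(\ell_z^{\,d-1}) & (2d-1)\times d & (0,\,0,\,d-1)\\
        Q=S_{d-1}\bigl(f(x,y,s)\bigr) & (2d-1)\times(d-1) & (d,\,d,\,0)
    \end{array}
\]
By Lemma~\ref{lem: Sylvester},
\begin{equation}\label{eq: two resultants}
    \det(B\,|\,P)=\pm f^{d+1},\qquad \det(C\,|\,Q)=\pm f^{d-1}.
\end{equation}
Since $B$ and $C$ have the same number of columns, we can form the $3d\times 3d$ matrix
\begin{equation}\label{eq: Phi}
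    \Phi_f=\begin{pmatrix} BC^\tp & P\\ Q^\tp & 0\end{pmatrix}.
\end{equation}
We also define two bundles of rank $3d$ on $Y$:
\begin{equation}\label{eq: A and B}
\begin{aligned}
    \cA&=\cO_Y(0,-d,1)^{\oplus(2d-1)}\oplus\cO_Y(-d,1,0)^{\oplus(d+1)},\\
    \cB&=\cO_Y(0,1,d)^{\oplus(2d+1)}\oplus\cO_Y(d,0,1)^{\oplus(d-1)} .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop: Phi}
    The matrix $\Phi_f$ defines a morphism $\cA\to\cB$, which is affine-linear in $f$ and satisfies
    \[
        \det\Phi_f=\pm f^{2d}.
    \]
    The sign does not depend on $f$.
\end{proposition}
\begin{proof}
    For a morphism $\cA\to\cB$, the upper left, upper right and lower left blocks must have tridegrees
    \begin{align*}
        (0,1,d)-(0,-d,1)&=(0,d+1,d-1),\\
        (0,1,d)-(-d,1,0)&=(d,0,d),\\
        (d,0,1)-(0,-d,1)&=(d,d,0),
    \end{align*}
    respectively. These are the tridegrees of $BC^\tp$, $P$ and $Q^\tp$. The block $BC^\tp$ is independent of $f$, while $P$ and $Q$ are linear in $f$. Finally, we have a factorization into two $3d\times 3d$ matrices,
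    \[
        \Phi_f=
        \begin{pmatrix} B & P & 0\\ 0 & 0 & I_{d-1}\end{pmatrix}
        \begin{pmatrix} C^\tp & 0\\ 0 & I_{d+1}\\ Q^\tp & 0\end{pmatrix}.
    \]
    Their determinants are $\det(B\,|\,P)$ and $\pm\det(C\,|\,Q)$, so the formula follows from \eqref{eq: two resultants}.
\end{proof}

The exponents $d+1$ and $d-1$ were chosen so that every summand in \eqref{eq: A and B} has degree $0$ on one factor of $Y$ and degree $1$ on another. Consequently, $\cA$ and $\cB$ have no cohomology after twisting by either $\cO_Y(-1,-1,-1)$ or $\cO_Y(-2,-2,-2)$. This is what makes the resolutions in the next section linear.

\bigskip
\section{Direct images under the multiplication map}\label{sec: direct images}

Let $\pi\colon Y\to\PP^3$ be the morphism defined by
\[
    (x_0+x_1t)(y_0+y_1t)(z_0+z_1t)=w_0+w_1t+w_2t^2+w_3t^3 .
\]
We have $\pi^*\cO_{\PP^3}(1)=\cO_Y(1,1,1)$, so $\pi$ is finite of degree $6$. It is flat because $Y$ and $\PP^3$ are smooth. For an integer $a$, put
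\[
    \cG_a=\pi_*\cO_Y(a,1,0).
\]
This is a vector bundle of rank $6$. As $\pi$ is invariant under permutations of the factors of $Y$, we obtain the same bundle from any permutation of $(a,1,0)$. In particular,
\begin{equation}\label{eq: pushforwards}
    \pi_*\cA\simeq\cG_{-d}^{\oplus 3d},\qquad \pi_*\cB\simeq\cG_d^{\oplus 3d}.
\end{equation}
From now on we write $\cO=\cO_{\PP^3}$.

\begin{lemma}\label{lem: Steiner}
    Let $a\geq 2$. Then $H^1(\PP^3,\cG_a(m))=0$ for every integer $m$, and there are exact sequences
    \begin{gather}
        0\to\cO(-1)^{\oplus(2a-4)}\to\cO^{\oplus(2a+2)}\to\cG_a\to 0,\label{eq: positive}\\
        0\to\cG_{-a}\to\cO(-1)^{\oplus(2a+4)}\to\cO^{\oplus(2a-2)}\to 0.\label{eq: negative}
    \end{gather}
    Moreover, $\Ext^1(\cG_{-a},\cO(-1))=0$.
\end{lemma}
\begin{proof}
    By the projection formula,
    \[
        H^i(\PP^3,\cG_a(m))=H^i\bigl(Y,\cO_Y(m+a,m+1,m)\bigr).
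    \]
    We apply the K\"unneth formula. If $m\geq 0$, there is cohomology only in degree $0$. If $m=-1$ or $m=-2$, there is none. If $m\leq-3$, there is cohomology only in degrees at least $2$. In addition $H^3(\cG_a(-3))=0$, because $a-3\geq-1$. Hence $H^1(\cG_a(m))=0$ for all $m$, the bundle $\cG_a$ is $0$-regular, and its negative twists have no sections. Also $h^0(\cG_a)=2a+2$.

    By $0$-regularity, the evaluation map $\cO^{\oplus(2a+2)}\to\cG_a$ is surjective, and it is surjective on global sections in every twist. Let $\cK$ be its kernel, a bundle of rank $2a-4$. For all $m$ we have
    \[
        H^1(\cK(m))=0,\qquad H^2(\cK(m))\simeq H^1(\cG_a(m))=0 .
    \]
    By Horrocks' criterion, $\cK$ is a direct sum of line bundles $\cO(e)$. Since $H^0(\cK)=0$, each $e$ is at most $-1$. Since $H^3(\cK(-2))\simeq H^2(\cG_a(-2))=0$, each $e$ is at least $-1$. This proves \eqref{eq: positive}.

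    The relative dualizing sheaf of $\pi$ is $\omega_Y\otimes\pi^*\omega_{\PP^3}^{-1}=\cO_Y(2,2,2)$. By duality for a finite flat morphism,
    \[
        \cG_{-a}^\vee\simeq\pi_*\cO_Y(a+2,1,2)\simeq\cG_{a+1}(1).
    \]
    Twisting \eqref{eq: positive} for $\cG_{a+1}$ by $\cO(1)$ and dualizing, we obtain \eqref{eq: negative}. Finally,
    \[
        \Ext^1(\cG_{-a},\cO(-1))\simeq H^1(\cG_{a+1})=0. \qedhere
    \]
\end{proof}

By \eqref{eq: pushforwards} and Lemma~\ref{lem: Steiner}, we may fix exact sequences of vector bundles
\begin{gather}
    0\to\cO(-1)^{\oplus 3d(2d-4)}\xrightarrow{\ \sigma\ }\cO^{\oplus 3d(2d+2)}\xrightarrow{\ q\ }\pi_*\cB\to 0,\label{eq: resolution of B}\\
    0\to\pi_*\cA\xrightarrow{\ j\ }\cO(-1)^{\oplus 3d(2d+4)}\xrightarrow{\ \rho\ }\cO^{\oplus 3d(2d-2)}\to 0.\label{eq: coresolution of A}
\end{gather}
The maps $\sigma$ and $\rho$ are matrices of linear forms.

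\begin{proposition}\label{prop: linearization}
    There is an affine-linear map $\varphi\mapsto M(\varphi)$ from $\Hom(\pi_*\cA,\pi_*\cB)$ to $\mathsf M$ with the following properties.
    \begin{enumerate}
        \item The cokernels of $M(\varphi)$ and $\varphi$ are isomorphic.
        \item Near any point of $\PP^3$, after trivializing the bundles involved, $\det M(\varphi)$ is equal to $\det\varphi$ times a unit that does not depend on $\varphi$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Let $\varphi\colon\pi_*\cA\to\pi_*\cB$ be a morphism. Since $\Ext^1(\pi_*\cA,\cO(-1))=0$ by Lemma~\ref{lem: Steiner}, it lifts along $q$. Since $\Ext^1(\cO,\cO)=0$, the lift extends along $j$. Thus the linear map
    \[
        \Hom\bigl(\cO(-1)^{\oplus 3d(2d+4)},\,\cO^{\oplus 3d(2d+2)}\bigr)\to\Hom(\pi_*\cA,\pi_*\cB),\qquad \psi\mapsto q\psi j,
    \]
    is surjective. Choose a linear section $\varphi\mapsto\psi(\varphi)$, and put
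    \[
        M(\varphi)=\begin{pmatrix}\sigma & \psi(\varphi)\\ 0 & \rho\end{pmatrix}.
    \]
    All entries are linear forms. The number of rows is $3d(2d+2)+3d(2d-2)=12d^2$, and the number of columns is $3d(2d-4)+3d(2d+4)=12d^2$.

    Write $\mathcal E=\cO(-1)^{\oplus 3d(2d-4)}$. The source and the target of $M(\varphi)$ have filtrations by subbundles
    \[
        \mathcal E\ \subset\ \mathcal E\oplus j(\pi_*\cA)\ \subset\ \cO(-1)^{\oplus 12d^2},
        \qquad
        \sigma(\mathcal E)\ \subset\ \cO^{\oplus 3d(2d+2)}\ \subset\ \cO^{\oplus 12d^2}.
    \]
    They are independent of $\varphi$, and $M(\varphi)$ respects them. By \eqref{eq: resolution of B} and \eqref{eq: coresolution of A}, the maps on the first and last graded pieces are the isomorphisms induced by $\sigma$ and $\rho$. The map on the middle piece is $q\,\psi(\varphi)\,j=\varphi$. Both assertions follow.
\end{proof}

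\bigskip
\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

We use the transitivity of determinants \cite[Chapter~III, \S9, no.~4]{Bourbaki} in the following form. Let $R'$ be a commutative $R$-algebra which is free of finite rank, and let $\Phi$ be a square matrix over $R'$. Then the determinant of $\Phi$ as an $R$-linear map is
\begin{equation}\label{eq: norm}
    {\det}_R\,\Phi=N_{R'/R}({\det}_{R'}\Phi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
    Let $F$ be a form of degree $d$. Then $f=\pi^*F$ has tridegree $(d,d,d)$, and we define
    \[
        A(F)=M(\pi_*\Phi_f)\in\mathsf M .
    \]
    By Propositions~\ref{prop: Phi} and \ref{prop: linearization}, this matrix is affine-linear in $F$.

    Let $R$ be the local ring of $\PP^3$ at a point $p$, and let $R'=(\pi_*\cO_Y)_p$. The ring $R'$ is semilocal and is free of rank $6$ over $R$. So we may trivialize $\cO(1)$ over $R$, and the summands of $\cA$ and $\cB$ over $R'$. With these choices $F$ becomes an element of $R$, and Proposition~\ref{prop: Phi} gives $\det_{R'}\Phi_f=vF^{2d}$, where $v\in R'$ is a unit independent of $F$. By \eqref{eq: norm},
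    \[
        {\det}_R(\pi_*\Phi_f)=N_{R'/R}(v)\,F^{12d}.
    \]
    By Proposition~\ref{prop: linearization}(2), $\det A(F)$ is equal in $R$ to $F^{12d}$ times a unit independent of $F$.

    Both $\det A(F)$ and $F^{12d}$ are forms of degree $12d^2$. For $F\neq 0$, their ratio is therefore a rational function on $\PP^3$ which is a unit at every point and does not depend on $F$. Hence there is a constant $c\in k^\times$ with $\det A(F)=cF^{12d}$ for all $F$. Dividing the first row by $c$, we obtain the required identity.

    For $F\neq 0$, the matrix $A(F)$ defines an injective morphism of sheaves, whose cokernel $\cF$ has support $X=(F=0)$. This gives \eqref{eq: resolution}. By Proposition~\ref{prop: linearization}(1) we have $\cF\simeq\pi_*\coker\Phi_f$. Since $\det\Phi_f$ annihilates $\coker\Phi_f$, the sheaf $\cF$ is annihilated by $F^{2d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: bounds}]
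    The upper bound is Theorem~\ref{thm: main}. If $A$ is the matrix given there, then, as its size is even,
    \[
        \det\begin{pmatrix}0 & A\\ A^\tp & 0\end{pmatrix}=(\det A)^2=F^{24d}.
    \]

    The lower bound is the usual count of parameters, as in \cite{Dickson}. Let $U$ be the affine space of complex forms of degree $d$ with $F(1,0,0,0)=1$. Its dimension is $\binom{d+3}{3}-1>d^3/6$. Suppose that $F\in U$ has a representation \eqref{eq: representation} of multiplicity $r$. The coefficient of $w_0$ in $A$ has determinant $1$. Multiplying by its inverse, we get
    \[
        F^r=\det(w_0I+w_1C_1+w_2C_2+w_3C_3)
    \]
    for constant matrices $C_i$ of size $rd$. These determinants lie in a variety of dimension at most $3r^2d^2$, and the map $F\mapsto F^r$ is injective on $U$. If $r<\sqrt{d/18}$, then $3r^2d^2<d^3/6$, so $F$ lies in a proper closed subset of $U$. There are only finitely many such $r$, and hence a general $F\in U$ admits none of them.
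\end{proof}

\medskip
\begin{example}
    We write out the matrix \eqref{eq: Phi} in the smallest case $d=2$. Set $x_0=y_0=z_0=1$ and denote the affine coordinates again by $x,y,z$. Expand $f$ in two ways:
    \[
        f=p_0+p_1y+p_2y^2=q_0+q_1z+q_2z^2,\qquad p_i=p_i(x,z),\quad q_i=q_i(x,y).
    \]
    Then
    \[
        \renewcommand{\arraystretch}{1.2}
        \Phi_f=\left(
        \begin{array}{ccc|ccc}
            y^3z & -y^3 & 0 & p_0 & 0 & 0\\
            -3y^2z & 3y^2+y^3z & -y^3 & p_1 & p_0 & 0\\
            3yz & -3y-3y^2z & 3y^2 & p_2 & p_1 & p_0\\
            -z & 1+3yz & -3y & 0 & p_2 & p_1\\
            0 & -z & 1 & 0 & 0 & p_2\\ \hline
            q_0 & q_1 & q_2 & 0 & 0 & 0
        \end{array}\right),
    \]
    and $\det\Phi_f=\pm f^4$. The upper left, upper right and lower left blocks are free of $x$, $y$ and $z$, respectively.
\end{example}

\end{document}
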